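\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bbox}{\ \hfill\rule[-1mm]{2mm}{3.2mm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\def\div{{\rm div}}

\title{\sc On the uniqueness and hyperbolicity of limit cycles for
quadratic systems with an invariant algebraic curve.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\dot{x}=P(x,y)$, $\dot{y}=Q(x,y)$ be a real quadratic system
with an invariant algebraic curve $f(x,y)=0$ of arbitrary degree.
We prove that if all the finite singular points of the system are
real, then it has at most one limit cycle, and this cycle is
hyperbolic. We also prove that if it has a non-real singular point,
then it has no limit cycles, unless this point is a smooth point of
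the curve.
\par
Outside this last configuration, which remains open, an algebraic
limit cycle of a quadratic system is therefore hyperbolic and is the
only limit cycle of the system. As a second application, with no
hypothesis on the singular points, we show that a quadratic system
with two invariant algebraic curves has at most one limit cycle.
\end{abstract}

\section{Introduction \label{sect1}}

A {\em quadratic system} is a differential system
\begin{equation}
\dot{x}=P(x,y), \quad \dot{y}=Q(x,y), \label{eq1}
\end{equation}
with $P,Q\in\R[x,y]$ and $\max(\deg P,\deg Q)=2$. We write
$X=P\,\partial_x+Q\,\partial_y$ and $\div=P_x+Q_y$. By a
{\em singular point} we mean a common zero of $P$ and $Q$ in $\C^2$,
real or not. If $P$ and $Q$ have a common factor, the system reduces
to a linear one and has no limit cycles, so we take them coprime.
For a periodic orbit $\gamma$ we put
\[ h(\gamma)=\oint_\gamma \div\,dt, \]
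and we call $\gamma$ {\em hyperbolic} when $h(\gamma)\neq0$.
\par
Let $f\in\R[x,y]$ be non-constant and without multiple factors. The
curve $f=0$ is an {\em invariant algebraic curve} if $X(f)=kf$ for a
polynomial $k$, the {\em cofactor}, which has degree at most one. The
curve may be reducible and need not have real points. A limit cycle
contained in such a curve is {\em algebraic}. Our starting point is
the following identity of Giacomini and Grau.

\begin{theorem} {\sc \cite{GiGr}} \
If a periodic orbit $\gamma$ is contained in $f=0$, then
$\oint_\gamma k\,dt=h(\gamma)$. \label{thGG}
\end{theorem}

The hypothesis of \cite{GiGr} that $\nabla f\neq0$ on $\gamma$ holds
here, because the set $f=\nabla f=0$ is finite and invariant. We shall
use two more known results.

\begin{theorem} \label{thknown}
{\rm (i)} {\sc \cite{CoLl,Coppel2}} A quadratic system with a real
invariant straight line has at most one limit cycle, and this cycle is
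hyperbolic.
\par
{\rm (ii)} {\sc \cite[Theorem 3]{CFL}} A quadratic system for which
$X(V)=\div\cdot V$ has a non-zero polynomial solution $V$ has no limit
cycles.
\end{theorem}

There are three long-standing questions on algebraic limit cycles of
quadratic systems. Are they always hyperbolic? Can a system have more
than one? Can they coexist with non-algebraic limit cycles? It is
conjectured that the answer to the second is negative, see \cite{LV1},
and the third is listed as open in \cite{GaGi}.
\par
Eight families with an algebraic limit cycle are known, with curves of
degrees $2$, $4$, $5$ and $6$, see \cite{AFL}. For them, hyperbolicity
follows from \cite{GiGr} and the birational equivalences of
\cite{AFL}, and the absence of other limit cycles is proved in
\cite{ChGiLl,GaGi}. These proofs use the explicit equations of each
family. Uniqueness and hyperbolicity are also known in the presence of
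an invariant parabola, see \cite{ZeKo1,GaGi}.
\par
Much less is known when the degree of the curve is not prescribed.
Llibre and Valls \cite{LV1,LV2,LV3} bound the number of algebraic limit
cycles by one under hypotheses on the singular points at infinity.
Chavarriga, Garc\'{\i}a and Sorolla \cite{ChGaSo} in the non-nested
case, and recently Cao and Llibre \cite{CaLl} in the nested case, show
that two different irreducible curves cannot both contain limit cycles.
Gasull and Giacomini \cite{GaGi} prove that a quadratic system with two
invariant curves of degrees $m_1$ and $m_2$ has at most
$2([m_1/2]+[m_2/2])+2$ limit cycles.
\par
In this work we bound the number of all the limit cycles, algebraic or
not, by means of a single invariant curve of any degree. The result is
Theorem \ref{thmain}. It answers the three questions above for every
quadratic system whose singular points are real. In fact it answers
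them outside one configuration, in which the curve passes smoothly
through a pair of non-real singular points. We do not settle that
configuration.
\par
The idea is as follows. By Theorem \ref{thGG}, every combination of $k$
and $\div-k$ with non-negative coefficients can replace the divergence
in the study of stability. One of these combinations vanishes at a
second singular point, and for such an affine function we can compare
the integrals along nested periodic orbits.
\par
Several ingredients have precedents. The reduction of quadratic systems
to Li\'enard form is classical, see \cite{Coppel2,ZeKo2}. The comparison
in Lemma \ref{lemcomp} is the argument of Zhang Zhifen \cite{Zhang},
applied to a function other than the divergence. The values of a
cofactor at singular points are studied in \cite{ChGiGr}. The case in
which $k$ itself vanishes at two singular points is the criterion of
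Chavarriga and Garc\'{\i}a \cite[Theorem 2.4]{ChGa}, and time averages of
cofactors are used in \cite{GaGi,CaLl}.
\newline

Section \ref{sect2} states and proves the main theorem. Section
\ref{sect3} gives its consequences for algebraic limit cycles and for
systems with two invariant curves, and describes the case left open.

\section{Main result \label{sect2}}

\begin{theorem} \label{thmain}
Let the quadratic system {\rm (\ref{eq1})} have an invariant algebraic
curve $f=0$.
\begin{itemize}
\item[{\rm (a)}] If all the singular points of {\rm (\ref{eq1})} are
real, then it has at most one limit cycle, and this cycle is hyperbolic.
\item[{\rm (b)}] If {\rm (\ref{eq1})} has a limit cycle and a non-real
singular point $p$, then $f(p)=0$ and $\nabla f(p)\neq0$.
\end{itemize}
\end{theorem}

We first fix some terminology and recall the geometry of periodic
orbits. Homogenized to degree two, $P$ and $Q$ have four common zeros
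in $\C{\rm P}^2$, counted with multiplicity. We call them {\em base
points}. The finite ones are the singular points. An affine function
vanishes at a point at infinity when its linear part vanishes in that
direction.
\par
A periodic orbit $\gamma$ of a quadratic system bounds a closed convex
disc $\Delta(\gamma)$. This disc contains exactly one singular point
$O$, and the eigenvalues at $O$ are non-real, see \cite{Coppel1} or
\cite{CaLl}. In particular $O$ is a simple base point.
\par
The component of $X$ normal to a real straight line is a quadratic form
on the corresponding projective line. It vanishes at the base points on
the line, and it is identically zero only if the line is invariant. Its
real zeros are the {\em contact points}. We shall repeatedly use the
following fact.
\begin{itemize}
\item[(C)] A line that meets $\Delta(\gamma)$ is not invariant and has a
contact point in $\Delta(\gamma)$. If it meets the interior, this
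contact point is unique and interior.
\end{itemize}
Indeed, either the line is tangent to $\gamma$, or $\gamma$ crosses it
twice in opposite senses.
\par
By (C), the angular velocity around $O$ does not vanish on
$\Delta(\gamma)$. Hence the Poincar\'e map $\Pi$ of a ray from $O$ is
analytic on a neighborhood of the closed segment from $O$ to $\gamma$.
If $O$ is surrounded by a limit cycle, $\Pi$ is not the identity. The
periodic orbits around $O$ are then limit cycles, and we can number them
$\gamma_1,\gamma_2,\dots$ starting from the innermost one. Since
$\Pi-{\rm id}$ has constant sign between consecutive fixed points,
\begin{equation}
\div(O)\,h(\gamma_1)\leq0, \qquad h(\gamma_1)\,h(\gamma_2)\leq0.
\label{eqalt}
\end{equation}

We put $k^*=\div-k$, and we say that an affine function $\omega$ is
{\em admissible} if
\[ \omega=\alpha k+\beta k^*, \qquad \alpha,\beta\geq0,\quad
(\alpha,\beta)\neq(0,0). \]
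An admissible function may be identically zero.

\begin{lemma} \label{lemval}
{\rm (i)} If $O$ is a real singular point with non-real eigenvalues,
then $k(O)\,k^*(O)=0$.
\par
{\rm (ii)} Let $p$ be a base point, real or not. Some admissible
function vanishes at $p$ in each of the following cases: $p$ is at
infinity; $p$ is multiple; $p$ is a real saddle; $f(p)\neq0$;
$f(p)=\nabla f(p)=0$.
\end{lemma}
{\em Proof.} An admissible function vanishes at $p$ whenever the pair
$(k(p),k^*(p))$ is a complex multiple of a real pair $(a,b)$ with
$ab\leq0$.
\par
Let $p$ be at infinity, in the direction $e$. The quadratic part of $X$
is $\ell\,Y$, where $\ell$ is a linear form with $\ell(e)=0$ and $Y$ is
a linear field. Write the highest homogeneous part of $f$ as $\ell^m v$
with $v(e)\neq0$. The terms of highest degree in $X(f)=kf$ show that
the linear part of $k$ takes at $e$ the value $m\,Y(\ell)(e)$. The
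linear part of $\div$ takes the value $Y(\ell)(e)$. So the pair is a
multiple of $(m,1-m)$, and $m(1-m)\leq0$.
\par
Now let $p$ be finite, with eigenvalues $\lambda,\mu$, and let
$m\geq0$ be the multiplicity of $f$ at $p$. The lowest homogeneous part
$f_m$ of $f$ at $p$ is an eigenvector of the linear part of $X$, with
eigenvalue $k(p)$. Therefore
\begin{equation}
k(p)=i\lambda+j\mu,\qquad k^*(p)=(1-i)\lambda+(1-j)\mu, \label{eqij}
\end{equation}
for some integers $i,j\geq0$ with $i+j=m$. We claim that, if
$\lambda\neq\mu$ and $i\geq2$, then $\mu\neq0$ and $\lambda/\mu$ is a
rational number greater than one. The same then holds with the roles of
$(i,\lambda)$ and $(j,\mu)$ exchanged.
\par
To see this, diagonalize the linear part, so that $f_m$ is a multiple of
$x^iy^j$, and blow up by $x=x_1y$. The point $x_1=y=0$ has eigenvalues
$\lambda-\mu\neq0$ and $\mu$. The strict transform of $f=0$ meets the
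invariant line $y=0$ there with multiplicity $i$. If $\mu=0$, or if
$(\lambda-\mu)/\mu$ is not a positive rational number, this point has
exactly two formal invariant branches, which are smooth and transversal
\cite{Seid}. One of them is $y=0$. As $f$ has no multiple factors, we
get $i\leq1$. This proves the claim.
\par
At $O$ the claim gives $i,j\leq1$. Since $k(O)$ is real, $i=j$, and (i)
follows. It remains to check the finite cases of (ii).
\begin{itemize}
\item If $f(p)\neq0$, then $k(p)=0$.
\item If $p$ is multiple, we may take $\mu=0$, and the pair is
$\lambda\,(i,1-i)$.
\item At a saddle, $i,j\leq1$. Either $k(p)k^*(p)=0$ or
$k(p)k^*(p)=\lambda\mu<0$.
\item Let $m\geq2$. If $\lambda=\mu$, the pair is $\lambda\,(m,2-m)$.
If $i=j=1$, then $k^*(p)=0$. Otherwise we may suppose $i\geq2$, so that
$\lambda=\nu\mu$ with $\nu>1$. The pair is then
$\mu\,(i\nu+j,\,(1-i)\nu+1-j)$, and these two real numbers have opposite
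signs. \bbox
\end{itemize}

Given a periodic orbit $\gamma$ around $O$, let $\sigma$ be a coordinate
on a ray from $O$ which increases outwards and vanishes on $\gamma$. For
an affine function $\omega$ we denote by $J_\omega(\sigma)$ the integral
of $\omega\,dt$ along the orbit from $\sigma$ to $\Pi(\sigma)$.

\begin{lemma} \label{lemsign}
Let $\omega$ be admissible and let $\gamma$ be a periodic orbit around
$O$.
\begin{itemize}
\item[{\rm (i)}] $\omega(O)$ is a non-negative multiple of $\div(O)$,
and $\oint_\gamma\omega\,dt$ is a non-negative multiple of $h(\gamma)$.
\item[{\rm (ii)}] If $O$ is surrounded by a limit cycle, then $\omega$
has a zero in $\Delta(\gamma_1)$.
\item[{\rm (iii)}] If $\Pi(\sigma)=\sigma+q\sigma^2+O(\sigma^3)$, then
$J_\omega'(0)$ is a non-negative multiple of $q$.
\end{itemize}
\end{lemma}
{\em Proof.} If $\gamma$ lies in $f=0$, then $\oint_\gamma k^*dt=0$ by
Theorem \ref{thGG}. Otherwise $f$ does not vanish on $\gamma$ and
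$\oint_\gamma k\,dt=\oint_\gamma d\log|f|=0$. Since $k+k^*=\div$, this
and Lemma \ref{lemval}(i) give (i). By (i) and (\ref{eqalt}) we have
$\omega(O)\oint_{\gamma_1}\omega\,dt\leq0$, which gives (ii).
\par
Let $n(\sigma)\neq0$ be the component of $X$ normal to the ray. By the
usual formula for the derivative of the Poincar\'e map and by
$X(f)=kf$,
\[
J_{\div}(\sigma)=\log\Pi'(\sigma)+\log\frac{n(\Pi(\sigma))}{n(\sigma)},
\qquad
J_k(\sigma)=\log\frac{f(\Pi(\sigma))}{f(\sigma)} \quad(\sigma\neq0).
\]
Let $\epsilon=1$ if $\gamma$ lies in $f=0$, and $\epsilon=0$ otherwise.
Then $f(\sigma)$ is $\sigma^\epsilon$ times a non-vanishing function.
Under the hypothesis of (iii) we obtain $J_\div'(0)=2q$ and
$J_k'(0)=\epsilon q$. Hence
$J_\omega'(0)=(\alpha\epsilon+\beta(2-\epsilon))\,q$. \bbox
\newline

The next lemma disposes of a degenerate case. It includes the case
$\omega\equiv0$.

\begin{lemma} \label{lemexact}
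Suppose that, in some affine coordinates, an admissible function equals
$X(\varphi)$, where $\varphi=\lambda y+\varphi_0(x)$ is a real
polynomial. Then {\rm (\ref{eq1})} has no limit cycles.
\end{lemma}
{\em Proof.} Let $\alpha k+\beta k^*=X(\varphi)$, and suppose that
$\gamma$ is a limit cycle. If $\beta=0$, then $fe^{-\varphi/\alpha}$ is
a non-constant analytic first integral on $\R^2$, which is impossible.
So we may take $\beta=1$. The flow then preserves the measure
$|f|^{\alpha-1}e^{-\varphi}\,dx\,dy$. This measure cannot be finite near
$\gamma$, because in one direction of time the flow sends a one-sided
neighborhood of $\gamma$ strictly into itself. Since $f$ vanishes at
most to first order along $\gamma$, we conclude that $\alpha=0$ and that
$\gamma$ lies in $f=0$.
\par
Thus $k^*=X(\varphi)$. If $\varphi$ is constant, then
$X(f)=\div\cdot f$, against Theorem \ref{thknown}(ii). Suppose it is
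not, and let $\Gamma$ be the complex irreducible component of $f=0$
containing $\gamma$. On $\Gamma$ we have $(P,Q)=\rho\,(-f_y,f_x)$ for a
non-zero rational function $\rho$. Differentiating this equality along
the flow and using $X(f)=kf$, we find $X(\rho)=k^*\rho$. So $\rho$ is a
constant multiple of $e^\varphi$ on $\gamma$, and hence on $\Gamma$. If
$\varphi$ had a pole at a point at infinity of $\Gamma$, then
$e^\varphi$ would not be rational. Therefore $\varphi$ is constant on
$\Gamma$. But the real level sets of $\varphi$ are graphs or unions of
parallel lines, and they contain no closed curve. \bbox
\newline

The two remaining lemmas do not involve the invariant curve. The first
is a reduction to Li\'enard form. Its point is that a zero of $\omega$
at a base point lowers the degree of the rational function $r$ below
from three to two.

\begin{lemma} \label{lemnorm}
Suppose that the four base points are real and that there is no real
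invariant line. Let $\gamma$ be a periodic orbit around $O$, and let
$\omega\not\equiv0$ be a real affine function vanishing at a base point
$p'\neq O$. Suppose that $\omega$ is not of the form $X(\varphi)$ of
Lemma {\rm \ref{lemexact}}. Then, near $\Delta(\gamma)$, there are
analytic coordinates $(u,z)$ and a time $\tau$ with $d\tau/dt>0$ such
that the curves $u={\rm const}$ are straight and
\begin{equation}
\frac{du}{d\tau}=V(u,z),\qquad \frac{dz}{d\tau}=-g(u),\qquad
\omega\,dt=d\psi(u)+r(u)\,g(u)\,d\tau. \label{eqlien}
\end{equation}
Here $V_z>0$, the function $g$ vanishes only at $u_0=u(O)$, with
$g'(u_0)>0$, and
\begin{equation}
r=\frac{c_-}{s}+c_0+c_+s,\qquad (c_-,c_+)\neq(0,0), \label{eqr}
\end{equation}
where $s(u)$ is analytic, $s'>0$ and $s(u_0)=0$. The constant $c_-$ has
the sign of $\omega(O)$, and it is zero when $\omega(O)=0$.
\end{lemma}
{\em Proof.} Choose a base point $p\neq O,p'$. If there is none, $p'$ is
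multiple and we take $p=p'$. The coordinate $u$ will parameterize the
lines through $p$.
\par
{\em Case 1: $p$ is finite.} Take $p$ as the origin, with
$\Delta(\gamma)$ in the half-plane $x>0$. Split $P=P_1+P_2$,
$Q=Q_1+Q_2$ and $\omega=\omega_0+\omega_1$ into homogeneous parts, and
define the binary forms
\[
B=xQ_1-yP_1,\quad C=xQ_2-yP_2,\quad N=P_1Q_2-P_2Q_1,\quad
\Omega=\omega_1B-\omega_0C.
\]
Put $u=y/x$, $w=1/x$ and $d\tau=x\,dt$, and evaluate the forms at
$(1,u)$. Then
\[
\frac{du}{d\tau}=wB+C,\qquad \frac{dw}{d\tau}=-w\,(wP_1+P_2),\qquad
\omega\,dt=(\omega_0w+\omega_1)\,d\tau.
\]
If $B$ vanished on a line $u={\rm const}$ meeting $\Delta(\gamma)$, then
$du/d\tau$ would be constant on its half in $x>0$, against (C). So
$B\neq0$ near $\Delta(\gamma)$. With $z=\log w+\int (P_1/B)\,du$ we get
\begin{equation}
\frac{dz}{d\tau}=\frac{N}{B},\qquad
\omega\,dt=\omega_0\,\frac{du}{B}+\frac{\Omega}{B}\,d\tau. \label{eqNB}
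\end{equation}
The cubic forms $N$ and $\Omega$ have a common real root. If $p'\neq p$,
write $p'=(x:y:w)$ in homogeneous coordinates. At this point
$wP_1+P_2$, $wQ_1+Q_2$, $wB+C$ and $w\omega_0+\omega_1$ vanish, so
$N(x,y)=\Omega(x,y)=0$. If $p'=p$, then $\omega_0=0$, and $P_1$ and
$Q_1$ have a common root, which is a root of $B$, $N$ and $\Omega$.
\par
{\em Case 2: $p$ is at infinity.} Take $p=(0:1:0)$. Then
\[ P=yB(x)+C(x),\qquad Q=y\,b(x)+c(x),\qquad
\omega=\omega_0\,y+\omega_1(x), \]
where $B,b,\omega_1$ have degree at most one and $C,c$ have degree at
most two. We regard them as binary forms of these degrees in $(x,w)$,
evaluated at $w=1$, and we define the cubic forms
\[ N=cB-Cb,\qquad \Omega=w\,(\omega_1B-\omega_0C). \]
As before, $B\neq0$ near $\Delta(\gamma)$. With $u=x$, $\tau=t$ and
$z=y-\int(b/B)\,dx$, the equalities (\ref{eqNB}) hold again. If
$p'=(x:y:w)\neq p$, then $yB+C$, $yb+c$ and $\omega_0y+\omega_1$ vanish
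at $p'$, so $N(x,w)=\Omega(x,w)=0$. If $p'=p$, then $\omega_0=0$, and
$B$ and $b$ have a common root, which is a root of $N$ and $\Omega$.
\par
In both cases, changing the sign of $z$ if $B<0$, we obtain
(\ref{eqlien}) with $V_z>0$, $g=\mp N/B$ and $r=\mp\Omega/N$. By (C),
each line $u={\rm const}$ meeting $\Delta(\gamma)$ contains a point of
$\Delta(\gamma)$ where $V=0$. If $g(u)=0$, this point is singular, so it
is $O$. The determinant of the linear part at $O$ is $V_z\,g'(u_0)$,
whence $g'(u_0)>0$.
\par
The common root of $N$ and $\Omega$ is not $u_0$. Indeed, if $p'=p$ it
is a root of $B$. If $p'\neq p$ and it were $u_0$, the equation
$wB+C=0$, or $yB+C=0$ in Case 2, would give $p'=O$. Hence
$N=(u-u_0)\,\ell'\ell''$ for some real linear forms $\ell',\ell''$,
where $\ell'$ divides $\Omega$ and $\ell''\neq0$ near $\Delta(\gamma)$.
The quadratic form $\Omega/\ell'$ is a combination of $(u-u_0)^2$,
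$(u-u_0)\ell''$ and $(\ell'')^2$. This gives the expression of $r$ in
(\ref{eqr}), with $s=\pm(u-u_0)/\ell''$. The value of $rg=\Omega/B$ at
$u_0$ is $\omega(O)\,dt/d\tau$, and it is also $c_-g'(u_0)/s'(u_0)$.
This determines the sign of $c_-$.
\par
It remains to show that $r$ is not constant. Suppose that
$\Omega=\lambda N$. In Case 1 we have $xN=P_1C-P_2B$, so
\[ (x\omega_1+\lambda P_2)\,B=(x\omega_0+\lambda P_1)\,C. \]
The forms $B$ and $C$ are coprime: a real common root would give an
invariant line, and a non-real one would be a root of $N$. Thus the
quadratic form $B$ divides the linear form $x\omega_0+\lambda P_1$. Both
parentheses are then zero, that is, $x\omega=-\lambda P$. So
$\lambda\neq0$ and the line $x=0$ is invariant, a contradiction.
\par
In Case 2 we have $(\omega_1-\lambda c)B=(\omega_0-\lambda b)C$ in
$\R[x]$. Here $B$ and $C$ are coprime, since no vertical line is
invariant. So $\omega_0-\lambda b=\mu B$ and $\omega_1-\lambda c=\mu C$
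for some $\mu\in\R[x]$. Then
$\omega=\lambda Q+\mu P=X(\lambda y+\int\mu\,dx)$, which was excluded.
\bbox

\begin{lemma} \label{lemcomp}
Under the hypotheses of Lemma {\rm \ref{lemnorm}}, the following hold.
\begin{itemize}
\item[{\rm (i)}] If $\omega(O)=0$, then $\oint\omega\,dt$ is non-zero
and has the same sign on all the periodic orbits around $O$.
\item[{\rm (ii)}] If $\omega(O)>0$ and $\oint_\gamma\omega\,dt\leq0$,
then $\oint_{\gamma'}\omega\,dt<0$ for every periodic orbit $\gamma'$
surrounding $\gamma$.
\item[{\rm (iii)}] If $\omega(O)>0$, $\oint_\gamma\omega\,dt\leq0$ and
$h(\gamma)=0$, then $J_\omega'(0)<0$.
\end{itemize}
\end{lemma}
{\em Proof.} When two orbits are compared, we apply Lemma \ref{lemnorm}
to the outer one. On a periodic orbit $\oint g\,d\tau=-\oint dz=0$. So,
for every constant $c$,
\begin{equation}
\oint\omega\,dt=\oint(r-c)\,g\,d\tau. \label{eqc}
\end{equation}
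If $\omega(O)=0$, then $(r-c_0)g=c_+sg$, with $c_+\neq0$ and $sg>0$ for
$u\neq u_0$. This proves (i).
\par
Now let $\omega(O)>0$, so that $c_->0$, and let
$\oint_\gamma\omega\,dt\leq0$. If $c_+\geq0$ we would have
$(r-c_0)g>0$, against (\ref{eqc}). So $c_+<0$, and $r'<0$ for all
$u\neq u_0$. Moreover $r\to\pm\infty$ as $u\to u_0^\pm$.
\par
Let $[a,b]$ be the range of $u$ on $\gamma$. If $r(b)\geq r(a)$, then
$(r-r(a))g>0$ on $(a,b)$, again against (\ref{eqc}). Hence we can choose
$c$ with $r(b)<c<r(a)$. There are then $u_-\in(a,u_0)$ and
$u_+\in(u_0,b)$ such that $r(u_\pm)=c$, and $(r-c)g>0$ on $(u_-,u_+)$.
We define the $1$-form
\[
\theta=\begin{cases}
\dfrac{(r-c)\,g}{V}\;du & \text{if } u_-\leq u\leq u_+,\\[3mm]
-(r-c)\;dz & \text{otherwise.}
\end{cases}
\]
For $u_-\leq u\leq u_+$, the only zero of $V(u,\cdot)$ is interior to
$\Delta(\gamma)$, by (C) and $V_z>0$. Both expressions of $\theta$
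vanish for $u=u_\pm$. So $\theta$ is continuous and piecewise analytic,
both near $\gamma$ and outside $\gamma$. Along every orbit
\begin{equation}
\omega\,dt=\theta+d(\psi-cz). \label{eqtheta}
\end{equation}
In the two regions we have, respectively,
\[
d\theta=\frac{(r-c)\,g\,V_z}{V^2}\;du\wedge dz
\qquad\text{and}\qquad d\theta=-r'\,du\wedge dz.
\]
Both coefficients are positive for $u\neq u_\pm$. The orbits turn
clockwise in the $(u,z)$-plane. If $\mathcal{A}$ is the annulus between
$\gamma$ and $\gamma'$, Green's formula gives
\[
\oint_{\gamma'}\omega\,dt-\oint_\gamma\omega\,dt
=-\iint_{\mathcal{A}}d\theta<0,
\]
which proves (ii).
\par
Finally, if $h(\gamma)=0$, then $\Pi(\sigma)-\sigma=O(\sigma^2)$. For
small $\sigma>0$, close the arc of orbit from $\sigma$ to $\Pi(\sigma)$
with a segment of the ray, and let $\mathcal{A}_\sigma$ be the annulus
between $\gamma$ and the resulting curve. The segment has length
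$O(\sigma^2)$. So (\ref{eqtheta}) and Green's formula give
\[ J_\omega(\sigma)-J_\omega(0)=-\iint_{\mathcal{A}_\sigma}d\theta
+O(\sigma^2). \]
The width of $\mathcal{A}_\sigma$ is comparable to $\sigma$ all along
$\gamma$. The double integral is therefore at least $\kappa\sigma$ for
some $\kappa>0$, and (iii) follows. \bbox
\newline

{\em Proof of Theorem {\rm \ref{thmain}}.} Suppose that the system has a
limit cycle. Let $O$ be the singular point inside it, and let $\gamma_1$
be the innermost periodic orbit around $O$. By Lemma \ref{lemexact}, no
admissible function is identically zero or of the form $X(\varphi)$
considered there. By Lemma \ref{lemsign}(ii), the zero set of every
admissible function is a real line that meets $\Delta(\gamma_1)$.
\par
{\em Non-real base points.} No admissible function vanishes at a
non-real base point $p$. Otherwise its zero line would contain $p$ and
$\bar p$. By (C), it also has a real contact point. The normal component
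of $X$ would have three zeros on this line, so the line would be
invariant, against (C). Now Lemma \ref{lemval}(ii) gives statement (b).
It also shows that the base points at infinity are real.
\par
From now on we assume the hypothesis of (a), so that the four base
points are real. By Theorem \ref{thknown}(i), we may also assume that
there is no real invariant line. There is a base point $p'$ which is at
infinity, or multiple, or a saddle. Indeed, if the four base points are
finite and simple, the Euler--Jacobi formula $\sum1/\det DX=0$ shows
that one of them is a saddle. By Lemma \ref{lemval}(ii), some admissible
function $\omega$ vanishes at $p'$. The point $p'$ does not belong to
the disc of any periodic orbit.
\par
{\em All the limit cycles surround $O$.} Suppose that another singular
point is surrounded by a limit cycle, and let $\gamma_1'$ be the
innermost one. The discs $\Delta(\gamma_1)$ and $\Delta(\gamma_1')$ are
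disjoint. By Lemma \ref{lemsign}(ii), the line $\omega=0$ meets both, so
it has a contact point in each. It also contains $p'$. Hence it is
invariant, against (C).
\par
{\em The cycle $\gamma_1$ is hyperbolic and is the only one around $O$.}
Suppose first that $\omega(O)=0$. By Lemmas \ref{lemcomp}(i) and
\ref{lemsign}(i), $h$ is non-zero and has the same sign on all the
periodic orbits around $O$. By (\ref{eqalt}), $\gamma_2$ does not exist.
\par
Suppose now that $\omega(O)\neq0$. Reversing time changes the signs of
$k$, $k^*$ and $\omega$, so we may assume that $\omega(O)>0$. By Lemma
\ref{lemsign}(i) and (\ref{eqalt}),
\[ \div(O)>0,\qquad h(\gamma_1)\leq0,\qquad
\oint_{\gamma_1}\omega\,dt\leq0. \]
Since $O$ is a repellor, $\Pi(\sigma)>\sigma$ between $O$ and
$\gamma_1$. If $h(\gamma_1)=0$, it follows that
$\Pi(\sigma)=\sigma+q\sigma^2+O(\sigma^3)$ at $\gamma_1$ with $q\geq0$.
Then $J_\omega'(0)\geq0$ by Lemma \ref{lemsign}(iii), while
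$J_\omega'(0)<0$ by Lemma \ref{lemcomp}(iii). Therefore
$h(\gamma_1)<0$. If $\gamma_2$ existed, (\ref{eqalt}) would give
$h(\gamma_2)\geq0$, and hence $\oint_{\gamma_2}\omega\,dt\geq0$. This
contradicts Lemma \ref{lemcomp}(ii). \bbox

\section{Algebraic limit cycles and systems with two invariant curves
\label{sect3}}

The two parts of Theorem \ref{thmain} give at once the following answer
to the questions of the Introduction.

\begin{corollary} \label{coralg}
Let $\gamma$ be an algebraic limit cycle of a quadratic system,
contained in an invariant curve $f=0$ of any degree. Suppose that no
non-real singular point of the system is a smooth point of the curve.
Then $\gamma$ is hyperbolic and it is the only limit cycle of the
system.
\end{corollary}

For instance, consider the system of Chavarriga, Llibre and Sorolla
\cite{ChLlSo},
\[
\dot x=2(1+2x-2ax^2+6xy),\qquad \dot y=8-3a-14ax-2axy-8y^2,
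\]
which has an algebraic limit cycle of degree $4$ for $0<a<1/4$.
Eliminating $y$, we find that the abscissae of its singular points are
the roots of
\[ (7ax^2-4x+1)(ax^2+8x+1), \]
which are all real. So the hyperbolicity of this cycle, proved in
\cite{GiGr}, and its uniqueness follow without computing any integral.
The example also shows that the bound in Theorem \ref{thmain}(a) is
attained.
\par
When there are two curves, no hypothesis on the singular points is
needed.

\begin{corollary} \label{cortwo}
A quadratic system with two invariant algebraic curves $f_1=0$ and
$f_2=0$, where $f_1,f_2\in\R[x,y]$ are coprime, has at most one limit
cycle. If this cycle exists, it is hyperbolic and all the singular
points of the system are real.
\end{corollary}
{\em Proof.} Suppose that there is a limit cycle and a non-real singular
point $p$. Theorem \ref{thmain}(b), applied to $f_1$ and to $f_2$, gives
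$f_1(p)=f_2(p)=0$. Then $\nabla(f_1f_2)(p)=0$, which contradicts the
same statement applied to $f_1f_2$. So all the singular points are real,
and Theorem \ref{thmain}(a) applies. \bbox
\newline

Corollary \ref{cortwo} replaces the bound $2([m_1/2]+[m_2/2])+2$ of
\cite{GaGi} by $1$. It also contains the theorems of \cite{ChGaSo} and
\cite{CaLl} quoted in the Introduction, since neither curve is now
required to carry a limit cycle.
\par
We end with the case that is not settled here. Suppose that a quadratic
system with an invariant algebraic curve has two limit cycles, or a
non-hyperbolic one. By the results above, it has exactly one invariant
algebraic curve which is irreducible over $\R$, and this curve passes
smoothly through a pair of non-real singular points.
\par
This configuration is compatible with the existence of one limit cycle.
In the system of Ch'in Yuan-sh\"un,
\[ \dot x=-y(ax+by+c)-(x^2+y^2-1),\qquad \dot y=x(ax+by+c), \]
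the unit circle is a limit cycle when $a\neq0$ and $c^2>a^2+b^2$, and it
contains two non-real singular points on the line $ax+by+c=0$. In such a
situation the form $N$ in the proof of Lemma \ref{lemnorm} has non-real
roots. The function $r$ then has degree three in general and need not be
monotone on each side of $u_0$, so our comparison argument does not
apply.

\end{document}
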